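# Anomalous scaling at every noise strength in wavepacket closure models of turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

Closures with a fluctuating energy transfer lead to nonlinear Langevin equations for the energies of localized wavepackets. Intermittency in these equations has been obtained from formal weak noise expansions and from simulations. Here it is proved, without expansion, for a class of such models in any space dimension. The class allows backscatter, any finite range of interaction in scale, and any finite amount of local spatial mixing. For every nonzero noise strength there is a $\mu>0$, independent of the Reynolds number, such that the mean energy of the shell at wavenumber $k$ is at most a constant times $k^{-2/3-\mu}$. The third order structure function keeps its Kolmogorov scaling, and every other positive order departs from it by a power law.

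PACS numbers 47.27.-i

## I. Introduction

Kolmogorov's theory [1] assigns the exponent $\zeta_q=q/3$ to the velocity structure function of order $q$. Measured exponents differ from these values. A basic question is whether fluctuations of the energy transfer within the inertial range are enough to make the difference survive as the Reynolds number $Re$ tends to infinity.

Olla [2] approached this question by applying a Lagrangian closure of the Navier-Stokes equation to localized wavepackets. He obtained a stochastic chain for the shell energies, linearized it, and found a lognormal correction $\delta\zeta_q\propto-q(q-3)$. The calculation assumes small fluctuations, and its coefficient depends strongly on an adjustable wavepacket width. Eggers [3] had introduced closely related nonlinear chains and treated them perturbatively. Uhlig and Eggers [4] combined that expansion with simulations to argue that Kolmogorov scaling is inconsistent with local coupling.

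More recently, Mailybaev and Thalabard [5] and Mailybaev [6] developed systematic weak noise expansions, which assume a statistically restored hidden scaling symmetry. Zirilli et al. [7] found anomalous scaling numerically in a jump process on a tree with spatial mixing.

Other analytical results concern linear advection [8], a cascade without energy conservation [9], or the fixed point of a tree model with inhomogeneous coefficients [10]. For fluids, intermittency is known to follow if the dissipation is assumed to be lower dimensional [11]. These results do not settle the matter for the nonlinear Langevin cascades. When the cascade is extended in space, even the expected answer is unclear: Kraichnan [12] pointed out that spatial mixing could compete with the growth of fluctuations and restore Kolmogorov scaling.

The purpose of this paper is to prove that, for a class of cascades with local interactions, it is not restored. We show that
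$$\zeta_2\ge \tfrac23+\mu,\qquad \zeta_3=1,\qquad 2\zeta_2-\zeta_4\ge3\mu,\qquad \mu>0,$$
in the form of moment bounds uniform in $Re$. The proof needs no small parameter, statistical symmetry or ergodicity. The class contains the Uhlig-Eggers chain and three dimensional wavepacket lattices. To our knowledge this is the first proof of anomalous scaling for these models.

The mechanism is that noise can block the cascade in a region for many turnover times, with a probability bounded below at all scales. That holes at all scales concentrate a measure is the idea behind the beta model [13] and the theory of porous measures [14]. The difficulty here is that the holes are neither independent nor empty, and their lifetimes depend on the random local amplitude.

We handle this by building a forecast of the local flux and improving it from scale to scale, in the manner of a betting strategy [15]. The proof also borrows the rescaling by a local amplitude used in [5,6], the Riccati argument for dyadic models [16], and the cutoff of Yamada and Watanabe [17].

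Section II introduces the model and analyzes its mean flux. Section III bounds the flux fluctuations from below. Section IV converts this bound into anomalous scaling, and Section V discusses the result. Technical estimates are in the appendices.

## II. Mean energy transfer on a wavepacket lattice

### A. Model and result

Fix a dimension $d\ge0$, a shell ratio $a>1$ (an integer if $d\ge1$) and an integer range $r\ge1$. Level $n\ge0$ is the partition of the unit $d$-torus into cubes of side $1/k_n$, with $k_n=a^n$. For $d=0$ each level has a single cube of volume one, and the model is a chain.

A cube $Q$ of level $n$ represents a wavepacket with energy density $E_Q\ge0$. Put $k_Q=k_n$ and $Y_Q=k_QE_Q^{3/2}$. Two distinct cubes are linked, $P\sim Q$, in two cases:

- *vertically*, if one contains the other and their levels differ by at most $r$;
- *laterally*, if both have level $n$ and their distance is at most $r/k_n$.

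Write $v_{PQ}=\min(|P|,|Q|)$. In units where the injected power is one, the cubes of the active levels $0\le n\le N$ obey the Itô equation
$$dE_Q=\Big[\sum_{P\sim Q}\frac{v_{PQ}}{|Q|}J_{PQ}+\delta_{n0}-D_Q\Big]dt+dM_Q .\tag{1}$$
Here $J_{PQ}=-J_{QP}$ is the drift part of the transfer from $P$ to $Q$, and $M_Q$ is a continuous local martingale. The dissipation is $D_Q=\nu k_Q^2E_Q$, with $\nu=Re^{-1}\ge0$. Levels $N+1,\dots,N+r$ are absorbing: there $E_Q=M_Q=0$, and $D_Q$ is defined as the inflow.

We make four assumptions, with constants independent of the level.

*Direct cascade.* If $Q\subset P$ is $s$ levels finer than $P$, with $1\le s\le r$, then
$$J_{PQ}\ge A_sY_P-B_sY_Q,\qquad 0\le B_s<A_s .\tag{2}$$

*Local transfer.* For some $0<\gamma\le1$ and all ordered linked pairs,
$$J_{PQ}\le C_0Y_P^{\gamma}(Y_P+Y_Q)^{1-\gamma}.\tag{3}$$
In particular, an empty cube gives no energy, so $D_Q\ge0$ on the absorbing levels too.

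*Local noise.* The quadratic variation satisfies
$$d[M_Q]\le C_0E_Q\Big(Y_Q+\sum_{P\sim Q}Y_P\Big)dt .\tag{4}$$

*Fluctuating transfer.* For some $F>0$,
$$dM_Q=\sum_{P}\frac{v_{PQ}}{|Q|}\sigma_{PQ}\,dW_{PQ}+dM'_Q,\qquad \sigma_{PQ}^2\ge F\min(k_P,k_Q)\min(E_P,E_Q)^{5/2}.\tag{5}$$
The sum runs over vertical links between active cubes. The $W_{PQ}=-W_{QP}$ are Brownian motions of the underlying filtration $\mathcal F_t$, independent for different links, and $\sigma_{PQ}=\sigma_{QP}$. The local martingales $M'_Q$ are orthogonal to all the $W$'s.

The coefficients $J$ and $\sigma$ may be any progressively measurable processes obeying these bounds. A solution is a continuous, adapted, nonnegative process with $\mathbb E E_Q(0)<\infty$.

An example, with $M'=0$ and any mixing strength $K\ge0$, is
$$J_{PQ}=A_sY_P-B_sY_Q,\quad \sigma^2_{PQ}=Fk_P(E_PE_Q)^{5/4}\quad(Q\subset P);\qquad J_{PQ}=K(Y_P-Y_Q)\quad(\text{lateral}).\tag{6}$$
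It has global solutions (Appendix A). For $d=0$, $r=1$, $a=2$ and $B_1=A_1/2$, it is the model in Eqn. (12) of [4], truncated by $E_{N+1}=0$.

For $r=1$, linearizing (6) about the Kolmogorov spectrum gives an advection-diffusion operator of the form found in [2]. Its velocity is proportional to $A_1-B_1$ and its diffusivity to $(A_1+B_1)/2$. The term $M'$ leaves room for noise that conserves energy only on average, as the beta model term of [2] does.

Let $E_j(x)$, $Y_j(x)$, $D_j(x)$ and $J_{ij}(x)$ refer to the cubes of the indicated levels containing $x$. An integral without limits is over the torus. Define
$$\langle f\rangle=\lim_{T\to\infty}\frac1T\,\mathbb E\int_0^T\!dt\int f,\qquad S_n(q)=\langle E_n^{q/2}\rangle .\tag{7}$$
The limit is taken along any fixed nonprincipal ultrafilter on the integers. For stationary fields this is the ordinary space and ensemble average.

Throughout, $c$ and $C$ denote positive constants depending only on $d,a,r,A_s,B_s,C_0,\gamma$. A subscript indicates further dependence.

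**Theorem.** *Under (2)-(5) there is a $\mu\ge c\,e^{-C/F}$ such that, for all $N$, all $\nu\ge0$, every solution and all $n\le N$,*
$$S_n(2)\le C_F\,k_n^{-2/3-\mu},\qquad S_n(3)\le Ck_n^{-1}.\tag{8}$$
*In the inertial range $\nu k_n^{4/3}\le c$, one also has*
$$S_n(3)\ge ck_n^{-1}.\tag{9}$$
*Consequently, in that range,*
$$
\begin{aligned}
S_n(q)&\le C_{F,q}\,k_n^{-q/3-\mu\min(q/2,\,3-q)} &&(0<q<3),\\
S_n(q)&\ge c_{F,q}\,k_n^{-q/3+\mu(q-3)} &&(q>3).
\end{aligned}\tag{10}
$$

The condition $F>0$ cannot be dropped. For $F=\nu=0$ and $r=1$, the model (6) has the Kolmogorov solution $Y_n=[1-(B_1/A_1)^{N+1-n}]/(A_1-B_1)$.

### B. Mean flux analysis

The flux through a single level can have either sign, but a suitable average over levels is nonnegative. Fix $\rho\in(1/a,1)$ with $\rho^s>B_s/A_s$ for $1\le s\le r$. Put $w^n_j=1-\rho^{(j-n)_+}$ and, for $n<n'$,
$$\Pi_n=\sum_{i<j\le i+r}(w^n_j-w^n_i)J_{ij},\qquad X_{nn'}=\sum_j(w^n_j-w^{n'}_j)E_j,\qquad D_{nn'}=\sum_j(w^n_j-w^{n'}_j)D_j .\tag{11}$$
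Thus $\Pi_n$ is a smoothed flux, and $X_{nn'}\ge0$ is the energy stored between $\Pi_n$ and $\Pi_{n'}$.

For fixed $s$, the numbers $\omega_i=w^n_{i+s}-w^n_i$ satisfy $\omega_{i-s}\le\rho^{-s}\omega_i$. By (2), links of length $s$ therefore contribute at least $(A_s-B_s\rho^{-s})\sum_i\omega_iY_i\ge0$ to $\Pi_n$. The term $s=r$ gives
$$\Pi_n\ge c\sum_{j>n-r}\rho^{j-n}Y_j .\tag{12}$$
Since $E_j=k_j^{-2/3}Y_j^{2/3}$ and $a\rho>1$, Hölder's inequality yields
$$\sum_{j\ge n}E_j\le Ck_n^{-2/3}\,\Pi_n^{2/3}.\tag{13}$$

Appendix A uses these bounds to show that the $M_Q$ are true martingales and that $\langle\Pi_n\rangle\le1$. It also proves both estimates for $S_n(3)$.

We next localize the energy balance. Let $\psi(x,t)>0$ be bounded, adapted and locally Lipschitz, with $|\nabla\ln\psi|\le\lambda k_n$ and $\lambda\le1$. Let $\psi_Q$ be its average over $Q$. For coefficients $0\le u_Q\le1$, the transfers contribute to $\sum_Q|Q|u_Q\psi_Q\,dE_Q$ the drift
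$$\sum_{\rm links}v_{PQ}J_{PQ}\big[(u_Q-u_P)\psi_Q+u_P(\psi_Q-\psi_P)\big].\tag{14}$$
Each link is counted once, with $Q$ the finer cube if the link is vertical.

Call the second part of (14) the gradient error. If $P$ has level $j\ge n$, then $|\psi_Q-\psi_P|\le C\lambda a^{n-j}\min(\psi_P,\psi_Q)$. Also $|J_{PQ}|\le C_0(Y_P+Y_Q)$ by (3). Hence, if $u$ vanishes on all levels up to some $n_1\ge n$,
$$|\text{gradient error}|\le C\lambda\sum_{j>n_1}a^{n-j}\int\psi Y_j .\tag{15}$$
Taking $u=w^n-w^{n'}$ and using (12), we obtain
$$d\!\int\!\psi X_{nn'}=\Big\{\int\big[\psi(\Pi_n-\Pi_{n'}-D_{nn'})+X_{nn'}\partial_t\psi\big]+\mathcal R\Big\}dt+d(\text{martingale}),\qquad|\mathcal R|\le C\lambda\!\int\!\psi\Pi_n .\tag{16}$$

## III. A lower bound on the flux fluctuations

Let $\theta>0$ be a small number, to be fixed in Section IV. A *forecast at level $n$* is an adapted, locally Lipschitz field $\phi(x,t)$, lying between two positive nonrandom constants, such that
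$$|\nabla\ln\phi|\le\theta k_n,\qquad \partial_t\phi\le\theta k_n^{2/3}.\tag{17}$$
It is an auxiliary object and does not act on the dynamics. One should read $2\phi^{-3}$ as the predicted flux and $k_n^{-2/3}\phi$ as the predicted turnover time. There is no bound on how fast $\phi$ may fall.

Fix such a forecast and a level $n'=n+m\le N$, with $m\ge3r$. Write $X=X_{nn'}$, and define the nonnegative loss
$$L=(\partial_t\phi)_-\,\big(X+k_n^{-2/3}\phi^{-2}\big)+\phi D_{nn'} .\tag{18}$$

Given a point $z$, a time $s$ and a radius $R\ge3$, put
$$\phi_0=\phi(z,s),\qquad\tau=k_n^{-2/3}\phi_0,\qquad\chi_\alpha(x)=V^{-1}e^{-\alpha k_n|x-z|/R}\quad(\alpha=1,2),$$
with $V$ chosen so that $\int\chi_1=1$. The accumulated forecast errors and loss are
$$Z_\alpha(t)=\int_s^t\frac{dt'}{\tau}\int\chi_\alpha(\phi^3\Pi_{n'}-2),\qquad \Lambda(t)=3\int_s^t\frac{dt'}{\tau}\int\chi_1\phi^2L .\tag{19}$$
Let $Z^*$ and $\Lambda^*$ be the maxima of $\max_\alpha|Z_\alpha|$ and of $\Lambda$ on $[s,s+(R+1)\tau]$.

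**Lemma 1.** *There are $R$ and $\theta_0>0$, depending only on the same parameters as $C$, such that for $\theta\le\theta_0$,*
$$\mathbb E\,[\,2Z^*+\Lambda^*\mid\mathcal F_s]\ge p:=\tfrac14e^{-C/F}.\tag{20}$$

The bound does not depend on the state at time $s$, on $\theta$, or on $m$. Thus no number of intervening levels can smooth the fluctuations away.

To prove it, condition on an arbitrary event of positive probability in $\mathcal F_s$. Move the origin to $(z,s)$, and measure length, time and energy density in the units $k_n^{-1}$, $\tau$ and $k_n^{-2/3}\phi_0^{-2}$. Conditions (2)-(5) and (17) are unchanged, and now $k_n=\phi_0=\tau=1$. In this section $c$ and $C$ do not depend on $R$, while $\theta_0$ is taken as small as needed in terms of $R$.

A dilation of the integration variable gives
$$\int\chi_1e^{u|x|}\le(1-uR)^{-d}\quad(0\le uR<1),\qquad\int\chi_1e^{-u|x|}\ge(1+uR)^{-d}\quad(u\ge0).\tag{21}$$
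In particular $\int\chi_2\ge2^{-d}$.

Put $\psi=\phi^3$. By (17) and (21), for $0\le t\le R+2$ we have
$$\phi(0,t)\le2,\qquad\int\chi_1\psi\le C,\qquad|\nabla\ln(\chi_\alpha\psi)|\le3/R.$$
Moreover,
$$\Lambda(t)\ge3\int\chi_1[\phi(x,0)-\phi(x,t)]\ge3\,[0.9-1.1\,\phi(0,t)].$$
It follows that
$$\Lambda(t)\le1\quad\Longrightarrow\quad\tfrac12e^{-\theta|x|}\le\phi(x,t)\le2e^{\theta|x|}.\tag{22}$$

### A. Bursts

Define the local energy and flux by $U=\int\chi_1\psi X$ and $G=\int\chi_1\psi\Pi_n$. From (13) and Hölder's inequality, $G\ge c_1U^{3/2}$, with $c_1$ independent of $R$. For $R$ large, Eqn. (16) with the weight $\chi_1\psi$ gives
$$dU\ge(\tfrac12G-2)\,dt-dZ_1-d\Lambda+d(\text{martingale}).\tag{23}$$

Set $U_*=3+(8/c_1)^2$. Let $t_*$ be the first time in $[0,R]$ at which
$$U\ge U_*\qquad\text{or}\qquad\max(|Z_1|,|Z_2|,\Lambda)\ge1,$$
with $t_*=R$ if there is none. We claim that
$$\mathbb E[2Z^*+\Lambda^*]\ge\mathbb P(t_*<R).\tag{24}$$

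Let $\Omega=\{t_*<R,\ U(t_*)\ge U_*\}$. On the rest of $\{t_*<R\}$ we have $2Z^*+\Lambda^*\ge1$ by definition. So it suffices to show that $\mathbb E[2Z^*+\Lambda^*\mid\Omega]\ge1$ when $\mathbb P(\Omega)>0$.

Suppose this fails, and put $y(t)=\mathbb E[U(t_*+t)\mid\Omega]$. Then (23) and Jensen's inequality give
$$y(t)\ge U_*-3+\frac{c_1}2\int_0^ty^{3/2}\,dt',\qquad0\le t\le1 .$$
This forces $y$ to become infinite by $t=1/2$. But $y$ is bounded on $[0,1]$ by Appendix A. This proves (24).

### B. Blocked transfer

It remains to bound $\mathbb P(t_*<R)$ from below. We change the probability measure so that the noise cancels the transfer into a band of levels. The forecast flux then cannot be sustained for long.

Consider $t<t_*$. Levels $n<j\le n+3r$ have coefficients at least $1-\rho$ in $X$. So $U\le U_*$ and (22) imply $E_j(x)\le C_Re^{(1/R+3\theta)|x|}$ on these levels. For $\theta\le1/(30R)$ this gives
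$$\chi_2\psi\,(1+Y_j)\le C_R\,e^{-|x|/(4R)},\qquad n<j\le n+3r .\tag{25}$$

Call the levels $n+r<j\le n+2r$ the *gate*. An *entrance link* joins a cube $P$ of level at most $n+r$ to a cube $Q$ of the gate.

Take $\epsilon\in(0,1)$ and $R'<\infty$, to be chosen in terms of $R$, and put $\delta=\epsilon e^{-2/\epsilon}$. On the entrance links within distance $R'$ of the origin, define
$$\xi_{PQ}=(J_{PQ})_+/\sigma_{PQ}\qquad\text{if }t<t_*\text{ and }\min(E_P,E_Q)\ge\delta,$$
and set $\xi_{PQ}=0$ in all other cases. By (3), (5) and the energy bound above, $\sum\xi_{PQ}^2\le C_R/F$.

Let $\tilde{\mathbb P}$ have density
$$\exp\Big(-\sum\int\xi\,dW-\tfrac12\sum\int\xi^2dt\Big)$$
with respect to $\mathbb P$. By Girsanov's theorem [18], the only change in the drift is that $J_{PQ}$ becomes $\tilde J_{PQ}=J_{PQ}-\sigma_{PQ}\xi_{PQ}$. The second moment of the density is at most $e^{C_R/F}$, so the Cauchy-Schwarz inequality gives
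$$\mathbb P(t_*<R)\ge e^{-C_R/F}\,\tilde{\mathbb P}(t_*<R)^2 .\tag{26}$$

We use two energy balances under $\tilde{\mathbb P}$. Both involve only levels $j>n+r$. Before $t_*$ all energies of levels $j>n$ are bounded, so by (4) the stopped martingale terms have mean zero.

The first balance is for $X_{n+2r,n'}\le X$. Its coefficients vanish at both ends of every entrance link, so the change of measure does not affect it. The derivation of (23) applies with $G'=\int\chi_1\psi\Pi_{n+2r}$ in place of $G$, and yields
$$\tfrac12\,\tilde{\mathbb E}\int_0^{t_*}G'\,dt\le U_*+2R+2\le CR .\tag{27}$$

For the second balance, choose a convex $C^2$ function $\beta$ with
$$\beta=0\ \text{ on }[0,\delta],\qquad\beta'=1\ \text{ on }[\epsilon,\infty),\qquad E\beta''(E)\le\epsilon.$$
This is possible because $\int_\delta^\epsilon\epsilon\,dE/E=2$. The cutoff discounts nearly empty cubes, where the noise may be too weak to cancel the inflow. Set
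$$\hat X=\sum_{j\in\rm gate}\beta(E_j)+\sum_{j>n+2r}(1-w_j^{n'})E_j,\qquad\hat U=\int\chi_2\psi\hat X .$$
Comparing coefficients gives $0\le\hat X\le X/(1-\rho)$, and hence $0\le\hat U\le U/(1-\rho)$.

Appendix B shows that $\epsilon$, $R'$ and $\theta_0$ can be chosen so that, under $\tilde{\mathbb P}$ and before $t_*$,
$$d\hat U\le\Big[-\int\chi_2\psi\Pi_{n'}+\frac CR(1+G')\Big]dt+d(\text{martingale}).\tag{28}$$
On the other hand, by (19),
$$\int_0^{t_*}dt\int\chi_2\psi\Pi_{n'}=Z_2(t_*)+2t_*\int\chi_2\ge2^{1-d}t_*-1 .$$
Note that $U(0)<U_*$ unless $t_*=0$. Integrating (28) and using (27), we find
$$2^{1-d}\,\tilde{\mathbb E}\,t_*\le1+\frac{U_*}{1-\rho}+C .$$

The right side is independent of $R$. Fix $R$ so large that $\tilde{\mathbb E}t_*\le R/2$. Then $\tilde{\mathbb P}(t_*<R)\ge1/2$, and (24) and (26) prove Lemma 1. ∎

## IV. Bounds on the scaling exponents

We return to the original units, with $R$ now fixed. Define the cost of a forecast by
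$$\Phi_n(\phi)=\langle\phi\Pi_n+\phi^{-2}\rangle .$$
The integrand is smallest when $\Pi_n=2\phi^{-3}$, and is always at least $\Pi_n^{2/3}$. Therefore (13) gives, for every forecast,
$$k_n^{2/3}\sum_{j\ge n}\langle E_j\rangle\le C\,\Phi_n(\phi).\tag{29}$$
The theorem will follow if the cost can be made to decay geometrically with the level.

### A. Improving the forecast

**Lemma 2.** *One can choose $\theta\le\theta_0$ and an integer $m$ with $3r\le m\le C\ln(1/p)$ so that the following holds. If $n'=n+m\le N$ and $\phi$ is a forecast at level $n$, there is a forecast $\phi'$ at level $n'$ with*
$$\Phi_{n'}(\phi')\le(1-cp^8)\,\Phi_n(\phi).\tag{30}$$

*Proof.* We first move $\phi$ to level $n'$ without changing it. Average (16) with $\psi=\phi$. The term $\langle X(\partial_t\phi)_+\rangle$ is at most $C\theta\Phi_n(\phi)$, by (17) and (29). Since $1/\phi$ is bounded,
$$\langle\phi^{-2}(\partial_t\phi)_-\rangle=\langle\phi^{-2}(\partial_t\phi)_+\rangle\le\theta k_n^{2/3}\langle\phi^{-2}\rangle.$$
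Hence
$$\Phi_{n'}(\phi)+\langle L\rangle\le(1+C\theta)\,\Phi_n(\phi).\tag{31}$$

If $\langle\phi^{-2}\rangle\le\Phi_n(\phi)/10$, take $\phi'=\phi/2$. By (31) its cost is at most $(0.85+C\theta)\Phi_n(\phi)$, which proves (30) for small $\theta$. From now on assume $\langle\phi^{-2}\rangle>\Phi_n(\phi)/10$.

We correct $\phi$ using its accumulated errors. Put $\Theta=R+2$, $\hat t=(t-s)/\tau$ and $f(Z)=\sqrt{1+Z^2}-1$. Superpose all the windows $(z,s)$ of Section III by means of
$$\mathcal S[\,\cdot\,](x,t)=\int dz\int_0^t\frac{ds}{\tau}\,\mathbf 1_{\{\hat t\le\Theta\}}\,[\,\cdot\,],$$
and define
$$\phi'=\phi\,(1+\eta g),\qquad g=-\sum_{\alpha=1,2}\mathcal S\Big[\chi_\alpha(x)\,\frac{\phi(x,t)^2}{\phi_0^2}\Big(1-\frac{\hat t}\Theta\Big)f'(Z_\alpha(t))\Big].\tag{32}$$
This field is adapted. Appendix C shows that $|g|\le C$ and that, for $0<\eta\le c$,
$$\tfrac23\phi\le\phi'\le\tfrac43\phi,\qquad|\nabla\ln\phi'|\le Ck_n,\qquad\partial_t\phi'\le Ck_n^{2/3}.\tag{33}$$
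So $\phi'$ is a forecast at level $n'$ as soon as $\theta a^{2m/3}\ge C$.

Expanding $(1+\eta g)^{-2}$ gives
$$\Phi_{n'}(\phi')\le\Phi_{n'}(\phi)+\eta\,\langle g\,(\phi\Pi_{n'}-2\phi^{-2})\rangle+C\eta^2\langle\phi^{-2}\rangle .\tag{34}$$
In the linear term, integrate first over $(x,t)$ for a fixed window. By (19), the result is $-\phi_0^{-2}\sum_\alpha\int(1-\hat t/\Theta)\,df(Z_\alpha)$. The $Z_\alpha$ are absolutely continuous, so ordinary integration by parts gives
$$\langle g\,(\phi\Pi_{n'}-2\phi^{-2})\rangle=-\langle\phi^{-2}\Gamma\rangle,\qquad\Gamma(z,s)=\frac1\Theta\sum_\alpha\int_0^\Theta f(Z_\alpha)\,d\hat t\ \ge0 .\tag{35}$$
The average on the right is over $(z,s)$. Thus a forecast error of either sign lowers the cost.

We now compare $\Gamma$ with $Z^*$. Since $\Pi_{n'}\ge0$, we have $dZ_\alpha/d\hat t\ge-2$. Extend $Z_\alpha$ by zero to $\hat t<0$. For $0<h\le1$, comparison with its averages over the following and the preceding interval of length $h$ gives
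$$|Z_\alpha|\le h+h^{-1}\int_0^\Theta|Z_\alpha|\,d\hat t\qquad(\hat t\le R+1).$$
Also $|Z|\le b+f(Z)/b$ for $0<b\le1$. Taking $h=p/8$ and $b=h^2/\Theta$, we get $2Z^*\le p/2+Cp^{-3}\Gamma$. Lemma 1 then yields
$$\mathbb E[\Gamma+\Lambda^*\mid\mathcal F_s]\ge\kappa:=cp^4 .$$

Multiply by $\phi_0^{-2}$, which is $\mathcal F_s$-measurable, and average. Since $\langle\phi^{-2}\Lambda^*\rangle\le C\langle L\rangle$ (Appendix C),
$$\langle\phi^{-2}\Gamma\rangle\ge\kappa\langle\phi^{-2}\rangle-C\langle L\rangle .\tag{36}$$
Combining (31) and (34)-(36),
$$\Phi_{n'}(\phi')\le(1+C\theta)\Phi_n(\phi)-(1-C\eta)\langle L\rangle-(\eta\kappa-C\eta^2)\langle\phi^{-2}\rangle .$$

Choose $\eta$ to be a small multiple of $\kappa$. The right side is then at most $(1+C\theta-c\kappa^2)\Phi_n(\phi)$. Next choose $\theta$ to be a small multiple of $\kappa^2$. Finally let $m$ be the least integer $\ge3r$ with $\theta a^{2m/3}\ge C$. This order of choices is allowed because $p$ depends on neither $\theta$ nor $m$. ∎

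### B. Iteration over scales

Start at level $0$ with $\phi\equiv1$, whose cost is at most $2$. Given $j\le N$, apply Lemma 2 a total of $\lfloor j/m\rfloor$ times, and then use (29):
$$S_j(2)\le Ca^{2m/3}k_j^{-2/3}(1-cp^8)^{\lfloor j/m\rfloor}\le C_F\,k_j^{-2/3-\mu},\qquad\mu=\frac{cp^8}{m\ln a}\ge c\,e^{-C/F}.$$
Together with Appendix A, this proves (8) and (9).

Eqn. (10) follows from three cases of Hölder's inequality:
$$
\begin{aligned}
S_n(q)&\le S_n(2)^{q/2}&&(0<q\le2),\\
S_n(q)&\le S_n(2)^{3-q}S_n(3)^{q-2}&&(2\le q\le3),\\
S_n(q)&\ge S_n(2)^{3-q}S_n(3)^{q-2}&&(q\ge3).
\end{aligned}
$$
This completes the proof of the theorem. ∎

In particular, throughout the inertial range the flatness obeys
$$\frac{S_n(4)}{S_n(2)^2}\ge\frac{S_n(3)^2}{S_n(2)^3}\ge c_F\,k_n^{3\mu}.\tag{37}$$
If the lattice resolves the Kolmogorov wavenumber $Re^{3/4}$, the flatness at the end of the inertial range is at least $c_F\,Re^{9\mu/4}$.

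## V. Summary and conclusions

For every model satisfying (2)-(5), fluctuations of the transfer produce corrections to Kolmogorov scaling that persist at infinite Reynolds number. At each positive order, the correction has the sign of $-q(q-3)$ predicted by the weak noise calculations [2,3]. This proves the assertion of [4] for its Langevin cascade, at every noise strength.

The result also holds in three dimensions for any mixing strength $K$ in (6). Within this class, local mixing therefore cannot restore Kolmogorov scaling in the way considered in [12].

The conclusion does not depend on the width of an observation window, which was a source of uncertainty in [2]. Averaging $E_n$ over blocks of a fixed number of cubes changes each positive moment by a bounded factor. So (10) and (37) hold for the block averages with the same $\mu$.

The result has three limitations:

1. It bounds the moments, but does not prove exact power laws or give the values of the exponents.
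2. For weak noise, the bound $c\,e^{-C/F}$ is far below the perturbative prediction, which is proportional to $F$. The proof uses only rare blocking events.
3. It concerns Langevin closures with a white noise component and finite range transfer. It does not cover the purely coloured noise and untruncated transfer integral of [2], the signed velocity model of [6], or the Navier-Stokes equation itself.

## Appendix A. Integrability and the third moment

*Existence for (6).* Replace each energy in the coefficients by its positive part. The coefficients are continuous, so a weak solution exists up to explosion [18]. When $E_Q\le0$, its noise vanishes and its drift is nonnegative, so the energies stay nonnegative. The total energy $\sum|Q|E_Q$ has no martingale part and grows at most at unit rate, which excludes explosion.

*Integrability.* For any solution, put $H=\sum_j\rho^j\int E_j$. By (14) with $\psi=1$ and $u=1-w^0$,
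$$dH\le\Big(1-\int\Pi_0\Big)dt+d(\text{local martingale}).\tag{A1}$$
Localization, Fatou's lemma and (12) give $\mathbb E\int_0^TY_Q\,dt<\infty$ for each $Q$.

Write $I=\sum_P\int_0^TY_P\,dt$. By (1), (3), (4) and the Burkholder-Davis-Gundy inequality,
$$\mathbb E\sup_{t\le T}E_Q\le\mathbb EE_Q(0)+T+C\,\mathbb EI+C\,\mathbb E\big(I\sup_{t\le T}E_Q\big)^{1/2}.$$
After localization, Young's inequality absorbs the supremum on the right. Thus $\sup_{t\le T}E_Q$ and $[M_Q]_T^{1/2}$ are integrable. Integrals of bounded progressive processes against $M_Q$ are therefore martingales.

By (A1), (13) and Jensen's inequality,
$$\frac d{dt}\mathbb EH\le1-c\,(\mathbb EH)^{3/2}.$$
Hence $\mathbb EE_Q(t)$ and $\mathbb E\int_t^{t+1}Y_Q\,dt'$ are bounded uniformly in $t$. In particular, the time derivative of any bounded weighted sum of energies drops out of the average (7).

*Third moment.* The balance with coefficients $1-w^n$ gives $\langle\Pi_n\rangle\le1$. By (12), $y_n:=\langle Y_n\rangle=k_nS_n(3)\le C$, which is the upper bound.

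For the lower bound, (3) and Hölder's inequality give
$$\langle(J_{ij})_+\rangle\le Cy_i^\gamma,\qquad\langle(J_{ij})_-\rangle\le Cy_j^\gamma.$$
Summing the balances of levels $0,\dots,n$, we have in the inertial range
$$\sum_{i\le n<j\le i+r}\langle J_{ij}\rangle=1-\nu\sum_{j\le n}k_j^2\langle E_j\rangle\ge1-C\nu k_n^{4/3}\ge\tfrac12 .$$
So $y_i\ge c$ for some $i$ with $n-r<i\le n$. If $i<n$, the balance of level $n$ and (2) give
$$A_{n-i}\,y_i\le B_{n-i}\,y_n+Cy_n^\gamma+\nu k_n^{4/3}y_n^{2/3}.$$
In either case $y_n\ge c$, which is (9).

## Appendix B. Energy balance with the gate closed

We prove (28) in the local units of Section III. Itô's formula for $\hat U$ produces (14), with transfers $\tilde J$, weight $\chi_2\psi$, and coefficients
$$u_Q=0\quad(j\le n+r),\qquad u_Q=1-w_j^{n'}-e_Q\quad(j>n+r).$$
Here $j$ is the level of $Q$. In the gate $e_Q=1-\beta'(E_Q)$, and elsewhere $e_Q=0$. The drift has six kinds of terms.

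1. *Links with both levels $i,j>n+r$.* For these,
$$(u_Q-u_P)J_{PQ}=-(w_j^{n'}-w_i^{n'})J_{PQ}+e_PJ_{PQ}+e_QJ_{QP}.$$
Since $m\ge3r$, the first terms add up to $-\int\chi_2\psi\Pi_{n'}$. The others are outflows from gate cubes with energy below $\epsilon$. By (3) and (25), they add up to at most $C_R\epsilon^{3\gamma/2}$.

2. *Entrance links within distance $R'$.* Each contributes $\beta'(E_Q)\tilde J_{PQ}$. This vanishes if $E_Q\le\delta$, and is nonpositive if both energies are at least $\delta$. In the remaining case $E_P<\delta<\epsilon$, so the total is again at most $C_R\epsilon^{3\gamma/2}$.

3. *The other entrance links.* By (3) and (25), these contribute at most $C_R\int_{|x|>R'-C}e^{-|x|/(4R)}dx$. This tends to zero as $R'\to\infty$, uniformly in the size of the torus.

4. *The Itô correction.* By (4), (25) and $E\beta''\le\epsilon$, it is at most $C_R\epsilon$.

5. *The gradient error.* Apply (15) with $n_1=n+r$ and $\lambda=3/R$. By (12) for $\Pi_{n+2r}$ and $\chi_2\le\chi_1$, this error is at most $CG'/R$.

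6. *Sinks and time dependence of the weight.* The sinks contribute a nonpositive amount. By (22), $\chi_2\phi^2\le2\chi_1\psi$, so
$$\int\chi_2\hat X\,\partial_t\psi\le3\theta\int\chi_2\phi^2\hat X\le C\theta U_*.$$

Choose $\epsilon$ and $\theta_0$ small and $R'$ large, in terms of $R$, so that the errors in items 1-4 and 6 total at most $1/R$. None of these choices involves $F$, $m$, $N$ or $\nu$. This gives (28).

## Appendix C. Estimates for the new forecast

*Overlap of the windows.* We first show that
$$\mathcal S\big[\chi_1(x)\,(\phi(x,t)/\phi_0)^q\big]\le C,\qquad q=2,3.\tag{C1}$$
Put $y=\phi(z,t)$ and $v=k_n^{2/3}(t-s)$. In the domain of integration $v\le\Theta\phi_0$, and (17) gives $y\le\phi_0+\theta v\le2\phi_0$. Therefore
$$\int\frac{ds}\tau\,\mathbf 1_{\{\hat t\le\Theta\}}\Big(\frac y{\phi_0}\Big)^q\le\int_0^\infty\frac{y^q\,dv}{\max(y/2,\,v/\Theta)^{q+1}}=2^q\Theta\Big(1+\frac1q\Big).$$
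Since $\phi(x,t)\le y\,e^{\theta k_n|x-z|}$, the remaining integral over $z$ is bounded by (21). This proves (C1).

The case $q=2$ and $|f'|\le1$ give $|g|\le C$. Exchanging the order of integration in (19), the same case gives $\langle\phi^{-2}\Lambda^*\rangle\le C\langle L\rangle$.

*Derivatives.* Write $g=\phi^2g_0$. For a derivative $\partial$ in space or time,
$$\partial\phi'=(1+3\eta g)\,\partial\phi+\eta\,\phi^3\,\partial g_0 .\tag{C2}$$
Take $\eta$ so small that $3\eta|g|\le1$. The field $g_0$ depends on $x$ only through $\chi_\alpha$, so (C1) gives $\phi^2|\nabla g_0|\le Ck_n$.

The factor $-(1-\hat t/\Theta)f'(Z_\alpha)$ vanishes at both ends of its window, so differentiation in time produces no boundary terms. Its derivative in $\hat t$ is at most $3$, because $|f'|\le1$, $0\le f''\le1$ and $dZ_\alpha/d\hat t\ge-2$. Hence
$$\phi^3\partial_tg_0\le6k_n^{2/3}\,\mathcal S\big[\chi_1(\phi/\phi_0)^3\big]\le Ck_n^{2/3}.$$
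Substitution in (C2) proves (33). The field $\phi'$ is locally Lipschitz because $\Pi_{n'}$ is locally bounded along each path.

*End effects.* The exchanges of integration above and in (35) are made at a finite horizon $T$. They are exact except for windows that cross $T$. Since $\phi$ is bounded, these windows lie in an interval of bounded length around $T$.

The expected integral of $\Pi_{n'}$ over such an interval is bounded uniformly in $T$, by Appendix A. The same holds for $L$, by (16) with $\psi=\phi$ and by (17). These contributions therefore vanish after division by $T$.
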